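\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Confinement to colour singlets from statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-associative Fermi statistics is known to confine quarks to triality
zero, which leaves colour octets and decuplets free. We show that it can
confine to singlets. For any compact simple colour group, if one
centre-neutral multiplet of even parity is fermionic, then every
associative sector is colourless, whatever the rule for moving brackets.
This criterion is sharp. We construct simple algebras of creation and
annihilation operators in which it holds and all singlets keep their
usual products. We also show that the earlier procedure, of imposing an
invertible rebracketing rule as an identity, annihilates two-baryon
states.
\end{abstract}

\maketitle

\def\d{\dagger}
\def\f{\overline{f}}
\def\A{{\cal A}}
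\def\B{{\cal B}}
\def\e{\epsilon}
\def\ve{\varepsilon}
\def\tp{\otimes}

Hadrons are bound states of quarks \cite{gellmann}, each of which carries
one of three colours \cite{hn}. The colours span the fundamental
representation of $su(3)$, and every hadron seen so far is a singlet of
this algebra. The usual explanation is dynamical. A different one was
proposed by Joyce \cite{joyce} and by Isaac, Joyce and Links
\cite{ijl,ijl2}. A pair of quarks can carry the colour of an antiquark,
and they asked that it then be a fermion, as the antiquark is. This is
incompatible with associativity, which in their scheme survives only for
operators of triality zero. However, triality zero is much weaker than
the absence of colour. Eight of the nine colour states of a quark and an
antiquark are coloured, as are 26 of the 27 colour states of three
quarks, and all have triality zero. For a group with trivial centre, such
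as $G_2$, the analogous condition is empty. In this letter we show that
statistics can confine to singlets, determine when it must do so, and
construct a Fermi algebra in which no singlet is lost in the process.

The mechanism can be seen in an example. Let $f^\d_{i\mu}$ and
$\f^\d_{i\mu}$ create a quark and an antiquark, where $\mu$ is the colour
and the label $i$ stands for the remaining quantum numbers. The operators
$$M^i_{\mu\nu}=f^\d_{i\mu}\f^\d_{i\nu}
-\tfrac13\delta_{\mu\nu}\sum_\rho f^\d_{i\rho}\f^\d_{i\rho}$$
form a bosonic octet. Since
$$8\tp 8=1\oplus 8\oplus 8\oplus 10\oplus\overline{10}\oplus 27,$$
the products $M^iM^j$ contain a decuplet $\Delta^{ij}$. If the octets
multiply associatively then
$$\Delta^{12}_k\Delta^{34}_l=\Delta^{34}_l\Delta^{12}_k.$$
Now three quarks with symmetrised colours also form a decuplet, and that
one is a fermion. The mismatch between the diquark and the antiquark thus
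recurs within triality zero. If $\Delta$ is required to be a fermion too,
we obtain $\Delta^{12}_k\Delta^{34}_l=0$, a linear relation among products
of four octets which have no label in common. We will see that no such
relation can hold among physical operators, so that the octets are
excluded.

The link between colour and non-associativity goes back to G\"unaydin and
G\"ursey \cite{gg} and to Domokos and K\"ovesi-Domokos \cite{dk}. They
argued that only singlets are observable when quark fields take values in
the octonions or in a particular non-commutative Jordan algebra.
Dzhunushaliev \cite{dz} postulated that colourless operators form an
associative subalgebra of observables. The derivation from statistics
began with \cite{joyce}, which covers all Bose--Fermi recouplings by
phases graded by triality. These were obtained from Casimir invariants in
\cite{ijl2}, by a method developed further in \cite{wagner}. The form
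which a corresponding algebra of creation and annihilation operators
might take was left open in \cite{joyce}, and the rule of \cite{ijl} is
defined on the two kinds of operator separately. Our aim is to treat both
kinds together, for any simple colour group, with no assumption on how
brackets are moved. We use the multiplicativity of the Bose--Fermi sign,
which is familiar from superselection theory \cite{dhr}, as a constraint
on which operators can associate. The results are the statements
(A)--(G) below.

We start with an arbitrary algebra. Let $G$ be a compact connected Lie
group with simple Lie algebra, and $V$ a faithful finite-dimensional
unitary representation. Let $\A$ be a complex algebra, not necessarily
associative, with identity $I\neq0$ and involution $\d$. It is to be
generated by $f^\d_{i\mu}$, $\f^\d_{i\mu}$ and their adjoints, where
$i=1,2,\dots$ and $\mu$ indexes an orthonormal basis of $V$. These satisfy
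\begin{equation}
\{f_{i\mu},f^\d_{j\nu}\}=\{\f_{i\mu},\f^\d_{j\nu}\}
=\delta_{ij}\delta_{\mu\nu}I, \label{car}
\end{equation}
and their other anticommutators vanish. Three kinds of transformation are
to act as automorphisms: the group $G$, with $f^\d_i$ transforming as $V$
and $\f^\d_i$ as $V^*$; parity, which reverses the sign of each generator;
and the permutations of the labels. All of them commute with $\d$.

By a {\em type} we mean an irreducible representation $a$ of
$G\times{\mathbb Z}_2$. It has a parity $p(a)\in\{0,1\}$ and a conjugate
$a^*$. It is a {\em singlet} if $G$ acts trivially, {\em coloured}
otherwise, and {\em neutral} if the centre of $G$ acts trivially. A
{\em multiplet} is a basis of an irreducible subspace of $\A$. Every
operator is a finite sum of operators of definite type. For a set $J$ of
labels, $\A(J)$ denotes the subalgebra generated by $I$ and the generators
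with labels in $J$, and its elements are said to have {\em support} in
$J$. Every operator has finite support, so a permutation carries it to a
{\em copy} whose support avoids any given finite set.

We call $\A$ a {\em quark algebra} if there are signs $s(a,b)=s(b,a)$ such
that
\begin{equation}
AB=s(a,b)BA \label{stat}
\end{equation}
whenever $A$ and $B$ have types $a$ and $b$ and disjoint supports. Its
{\em statistic} is $\e(a)=s(a,a)$. The type $a$ is bosonic if $\e(a)=1$
and fermionic if $\e(a)=-1$. Taking $A=B=I$ shows that the even singlet is
bosonic.

As in the works cited above, we regard as physical those operators which
multiply associatively. There are two natural ways to make this precise,
and we treat both. Call a subalgebra {\em covariant} if it contains $I$ and
is stable under $\d$ and the three kinds of automorphism. A {\em sector} is
an associative covariant subalgebra which admits a faithful clustering
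state, that is, a linear functional $\omega$ with
\begin{eqnarray}
&&\omega(A^\d A)>0\quad\mbox{for }A\neq0, \nonumber\\
&&\omega(AB)=\omega(A)\omega(B)\quad\mbox{for disjoint supports.}
\label{state}
\end{eqnarray}
For example, the ordinary Fermi algebra is a sector of itself, with
$\omega$ the normalised trace. The second notion needs no state. The
{\em nucleus} of $\A$ is the set of operators which make $(AB)C-A(BC)$
vanish when placed in any one of the three positions, whatever the other
two entries. It is an associative subalgebra \cite{schafer}, and is clearly
covariant. We consider it when $\A$ is simple, as the ordinary Fermi
algebra is.

Let $\B$ be either a sector or the nucleus of a simple quark algebra. The
first step is to establish the following property.

\smallskip
\noindent (P) {\em If $X_k$ and $Y_l$ are multiplets in $\B$ with disjoint
supports, the products $X_kY_l$ are linearly independent.}
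\smallskip

Let the types be $a$ and $b$. In a sector, (\ref{stat}) and (\ref{state})
give
$$\omega\big((X_kY_l)^\d X_mY_n\big)
=\eta\,\omega(X_k^\d X_m)\,\omega(Y_l^\d Y_n),$$
with $\eta=s(b^*,a^*)s(b^*,a)$. Up to this overall sign, the matrix on the
right is a tensor product of two positive definite matrices. It is
therefore invertible, and (P) follows.

For the nucleus, let $L$ be the complement of a finite support of the
$X_k$, chosen so that $Y_l\in\A(L)$. A bijection from the set of all
labels to $L$ agrees with a permutation on each finite set. It thus induces
an isomorphism $\A\cong\A(L)$, so $\A(L)$ is simple. Let $R$ be the space
of tuples $(U_k)$ in $\A(L)$ with $\sum_kX_kU_k=0$. For $Z\in\A(L)$ of type
$z$ we have
\begin{eqnarray*}
(X_kU_k)Z&=&X_k(U_kZ),\\
Z(X_kU_k)&=&s(z,a)(X_kZ)U_k=s(z,a)X_k(ZU_k),
\end{eqnarray*}
so $R$ is closed under left and right multiplication by $\A(L)$. Suppose
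$R\neq0$, and take a non-zero tuple with as few non-zero entries as
possible, say with $U_1\neq0$. The first entries of the tuples in $R$ which
vanish wherever this one does form a non-zero ideal. We may therefore
assume $U_1=I$. Taking, entry by entry, a commutator or an associator with
fixed elements of $\A(L)$ gives a tuple in $R$ whose first entry is zero.
By minimality it vanishes, so each $U_k$ is in the centre of $\A(L)$. The
centre of a simple algebra with identity is a field \cite{schafer}. Here it
has at most countable dimension over $\mathbb C$, so it is $\mathbb C$.
This contradicts the linear independence of the $X_k$. Hence $R=0$, which
implies (P).

Next let $a$ and $b$ be any types occurring in $\B$, and choose multiplets
$X$ and $Y$ of these types with disjoint supports. By (P) the products
$X_kY_l$ span $a\tp b$, so each constituent $e$ of $a\tp b$ occurs in $\B$,
say as a multiplet $U$. Let $X'$, $Y'$, $U'$ be copies with new labels.
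Associativity and (\ref{stat}) give
$$(X_kY_l)(X'_mY'_n)=\e(a)\e(b)\,(X'_mY'_n)(X_kY_l),$$
because $s(a,b)$ occurs twice. Thus $U_kU'_l=\e(a)\e(b)U'_lU_k$. These
products are non-zero by (P), and comparison with (\ref{stat}) yields
\begin{equation}
\e(e)=\e(a)\e(b)\quad\mbox{for all }e\subset a\tp b. \label{mult}
\end{equation}

Suppose now that $\B$ contains a coloured type $a$, and put $W=a\tp a^*$.
Since $W$ contains the even singlet, (\ref{mult}) gives $\e(a)\e(a^*)=1$.
By induction, every constituent of every tensor power of $W$ occurs in
$\B$ and is bosonic. The kernel of $G$ on $W$ consists of the elements
which act on $a$ as scalars. It contains the centre, by Schur's lemma. It
is not all of $G$, since $G$ has no non-trivial one-dimensional
representation. A proper closed normal subgroup of $G$ is central, so the
kernel is exactly the centre. Now every irreducible representation of a
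compact Lie group occurs in a tensor product of copies of a faithful
representation and its conjugate \cite{btd}. As $W$ is even and
self-conjugate, it follows that every even neutral type occurs in $\B$ and
is bosonic. We have proved the confinement principle.

\smallskip
\noindent (A) {\em Let $\A$ be a quark algebra in which at least one even
neutral type is fermionic. Then every sector consists of singlets. If
$\A$ is simple, so does its nucleus.}
\smallskip

For $SU(3)$ it suffices that the decuplet $\Delta$ be a fermion. The
argument also shows that it is enough for the even and odd decuplets to
share a statistic, whichever it is, provided $\B$ contains a fermionic odd
singlet such as a baryon. For if $\B$ contained a coloured type it would
contain the even decuplet, and (\ref{mult}) would give the two decuplets
opposite statistics. Thus the principle of \cite{ijl}, that a colour
representation should have a single statistic, confines to singlets once it
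is applied to the decuplet.

We now construct algebras to which (A) applies. Let $F$ be the ordinary
associative Fermi algebra defined by (\ref{car}), $\tau$ its normalised
trace and $F^G$ its subalgebra of singlets. Choose a function $c(a,b)$ with
values in $\{0,1,-1\}$ such that
\begin{itemize}
\item[(i)] $c(a,b)=1$ if $a$ and $b$ are both odd, or if either is a
singlet or the even adjoint type;
\item[(ii)] $c(a,b)=0$ only if $a$ and $b$ are both even, and then
$c(b,a)=0$ also;
\item[(iii)] $c(b^*,a^*)=c(a,b)$.
\end{itemize}
Let $F_c$ be the vector space $F$ with the bilinear product
\begin{equation}
A\circ B=c(a,b)\,AB \label{prod}
\end{equation}
for $A$ and $B$ of types $a$ and $b$. This has the form of a cochain twist
\cite{majid}, except that we allow the cochain to vanish.

The three kinds of automorphism preserve types, so they are automorphisms
of $F_c$. By (iii), $\d$ is an involution. By (i), $I$ is the identity and
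(\ref{car}) holds. By (ii), multiplying an operator of definite type by an
odd one gives the ordinary product up to a sign. The subalgebra of $F_c$
generated by the labels in $J$ is stable under $G\times{\mathbb Z}_2$, and
so is spanned by operators of definite type. It is therefore closed under
ordinary multiplication by those generators, and equals $F(J)$. In
particular the generators generate $F_c$, and supports are unchanged. In
$F$, operators with disjoint supports commute up to $(-1)^{p(a)p(b)}$.
Hence (\ref{stat}) holds in $F_c$ with
$$s(a,b)=(-1)^{p(a)p(b)}c(a,b)c(b,a)$$
when $c(a,b)\neq0$, and with $s(a,b)=-1$ when $c(a,b)=0$. So $F_c$ is a
quark algebra, with $\e(a)=-1$ exactly when $a$ is odd or $c(a,a)=0$.

The algebra $F_c$ is also simple. For finite $J$, the Lie algebra of $G$
acts on $F(J)$ by commutators with the usual bilinear charges, which have
the even adjoint type. Parity acts by conjugation with the singlet
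$(-1)^{N_J}$, where $N_J$ counts the particles with labels in $J$. By (i),
both actions can be written with $\circ$. Every ideal of $F_c$ is thus
stable under $G\times{\mathbb Z}_2$ and spanned by operators of definite
type. As before, it is then closed under ordinary multiplication by the
generators on either side. It is therefore an ideal of $F$, which is
simple because it is an increasing union of full matrix algebras.

On $F^G$ the product is the ordinary one, and $\tau$ makes $F^G$ a sector.
Multiplication by an even singlet does not change types, so even singlets
are in the nucleus. Suppose that $c(b,b)=0$ for an even neutral type $b$.
Then (A) removes all coloured operators from the sectors and from the
nucleus. Odd singlets are not in the nucleus either. To see this, let
$S\neq0$ be one which is, and let $X\neq0$ have type $b$. Such an $X$
exists, by the argument preceding (A) applied to the sector $F$ of the
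ordinary algebra. Take copies $S'$ and $X'$, with all four supports
disjoint. Moving $S$ and $S'$ through the brackets gives
$$(S\circ X)\circ(S'\circ X')=S\circ(S'\circ(X\circ X'))=0.$$
But both factors on the left are odd, so their product is $SXS'X'\neq0$.
This establishes the following.

\smallskip
\noindent (B) {\em $F_c$ is a simple quark algebra. If $c(b,b)=0$ for some
even neutral type $b$, its largest sector is $F^G$, with the ordinary
product, and its nucleus is the even part of $F^G$.}
\smallskip

Such a $c$ exists for every $G$, including $G_2$, $F_4$ and $E_8$. Indeed,
call a function $\e$ {\em admissible} if $\e(a^*)=\e(a)$, all odd types
are fermionic, and the even singlet and even adjoint types are bosonic.
Any admissible $\e$ is realised by putting $c(a,a)=0$ for the even
fermionic types and $c=1$ elsewhere. If no even neutral type is fermionic,
then $\circ$ is the ordinary product on the neutral operators. These form a
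sector, and it contains the colour charges. The criterion in (A) is
therefore sharp.

\smallskip
\noindent (C) {\em An admissible statistic makes all sectors of all quark
algebras with that statistic colourless if and only if some even neutral
type is fermionic.}
\smallskip

In \cite{ijl} every even type of triality zero is bosonic, so that
statistic cannot by itself exclude the octets.

We turn to the system of quarks, with $G=SU(3)$ and $V=3$. Write
$t(a)\in\{0,1,-1\}$ for the triality, with $t=1$ for $f^\d_{i\mu}$, and call
$a$ {\em complex} if $a\neq a^*$. We take
\begin{eqnarray}
c(a,b)=0&&\mbox{if $a,b$ are even and complex,}\nonumber\\
&&\quad t(a)=t(b)\mbox{ and }b\neq a^*,\nonumber\\
c(a,b)=-1&&\mbox{if }t(a)=1,\ t(b)=-1\nonumber\\
&&\quad\mbox{and }p(a)\neq p(b),\nonumber\\
c(a,b)=1&&\mbox{otherwise.} \label{su3}
\end{eqnarray}
Conditions (i)--(iii) hold by inspection. Every complex colour
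representation is now fermionic in both parities, the triplet, sextet and
decuplet among them. Even octets are bosons, and the colour charges have
their usual commutators with all operators. A pair $f^\d f^\d$ is a sum of
even types $6$ and $\overline3$, with $t=-1$, while $f^\d\f^\d$ is a sum of
even types $1$ and $8$. Hence, if $x,y,z,w$ are all quark creation
operators, or all antiquark creation operators, with any labels and colours,
\begin{eqnarray}
x\circ(y\circ z)&=&-(x\circ y)\circ z=-(y\circ z)\circ x,\nonumber\\
(x\circ y)\circ(z\circ w)&=&0, \label{four}
\end{eqnarray}
and $x$ commutes with each $f^\d_{i\mu}\circ\f^\d_{j\nu}$. These are the
three- and four-operator relations of \cite{ijl}. They now hold in one
algebra together with (\ref{car}).

The choice (\ref{su3}) has $c(a,a^*)=1$ for all $a$. Since $\tau(AB)=0$
unless the types of $A$ and $B$ are conjugate, we have
$\tau(A\circ B)=\tau(AB)$. Thus (\ref{state}) holds on the whole of $F_c$,
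and every associative covariant subalgebra is a sector. As $c$ vanishes on
a pair of even decuplets, (B) gives a statement in which no state appears.

\smallskip
\noindent (D) {\em For the product (\ref{su3}), the colour singlets form
the largest associative covariant subalgebra.}
\smallskip

In (\ref{prod}) the even fermionic types obey their statistic by
exclusion, since their products vanish. This is not an accident of the
construction.

\smallskip
\noindent (E) {\em Let $\circ$ be any product on $F$ which is preserved by
$G$ and by permutations, and for which the even singlets lie in the nucleus
and multiply all operators in the ordinary way. Let $a$ be an even fermionic
type with $a\tp a$ free of multiplicities, such as $\overline3$, $6$ or $10$.
Then $X_k\circ Y_l=0$ for multiplets of type $a$ with disjoint supports.}
\smallskip

We use the charge transport argument of \cite{dhr}. An operator lies in
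$F(J)$, for finite $J$, exactly when it is fixed by the permutations which
fix each label in $J$. Hence $F(J)$ is closed under $\circ$. Take two large
disjoint finite sets of new labels, with vacuum projections $P$ and $P'$.
On the first set put $Z_k=|k\rangle\langle0|$, where the $|k\rangle$ are
orthonormal Fock states of type $a$, and define $Z'_l$ likewise on the
second. We choose bases so that all four multiplets transform by the same
unitary matrices. The even singlets $\sum Z_kZ_k^\d$ and
$\sum Z'_lZ'^\d_l$ fix $Z_k\circ Z'_l$ from the left, and $PP'$ fixes it
from the right. Therefore
$$Z_k\circ Z'_l=\sum_{m,n}T_{kl}^{mn}Z_mZ'_n$$
for a numerical intertwiner $T$ of $a\tp a$. Multiply by the even singlets
$\sum X_kZ_k^\d$ and $\sum Y_lZ'^\d_l$. They turn $Z_k$ into $X_kP$ and
$Z'_l$ into $Y_lP'$. The factor $PP'$ has support disjoint from the rest
and can be cancelled, leaving
$$X_k\circ Y_l=\sum_{m,n}T_{kl}^{mn}X_mY_n.$$
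The same holds with $X$ and $Y$ interchanged. The relation
$X_k\circ Y_l=-Y_l\circ X_k$ then says that $T$ anticommutes with the flip
of $a\tp a$. In the absence of multiplicities all intertwiners commute, so
$T=0$.

It is essential that the exclusion does not spread to other bracketings.
In $F_c$ the product $((x\circ y)\circ z)\circ w$ is non-zero for distinct
labels, in spite of (\ref{four}). In \cite{ijl} the algebra is required to
be invariant under a rebracketing map, which makes all bracketings equal up
to sign. Taken as an identity, this carries (\ref{four}) into every longer
product of quarks, including the product of two baryons. No other
invertible rule, even one with matrices in place of signs, avoids this. For
$SU(3)$ put
$$\Gamma^{ij}_\mu=\sum_{\nu,\rho}\ve_{\mu\nu\rho}f^\d_{i\nu}f^\d_{j\rho},
\qquad \Psi^{ijk}=\sum_\mu\Gamma^{ij}_\mu f^\d_{k\mu}.$$

\noindent (F) {\em Consider an algebra generated by anticommuting
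$f^\d_{i\mu}$, on which $SU(3)$, parity and the permutations act by
automorphisms. Suppose that $(A_kB_l)C_m$ and $A_k(B_lC_m)$ span the same
space for any three multiplets. If $\Gamma^{12}$ anticommutes with
$\Gamma^{34}$, and $\Psi^{123}$ with $\Psi^{456}$, then
$\Psi^{123}\Psi^{456}=0$.}
\smallskip

Let $H_n$ be the span of the products which contain each of the labels
$1,\dots,n$ once. Neighbouring factors can be bracketed together and
exchanged, so any one order and bracketing spans $H_n$. Thus $H_n$ is a
quotient of $V^{\tp n}$, and the symmetric group $S_n$ acts on it,
commuting with $SU(3)$. The representation $\overline6$ occurs twice in
$V^{\tp4}$. Every representation of $S_4$ of dimension at most two is
trivial on $(13)(24)$, so this permutation fixes the antisextet
$$\Sigma_{\mu\nu}=\Gamma^{12}_\mu\Gamma^{34}_\nu
+\Gamma^{12}_\nu\Gamma^{34}_\mu.$$
It also reverses its sign, since the diquarks anticommute. Hence
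$\Sigma_{\mu\nu}=0$, and so
$\sum_{\mu,\nu}\Sigma_{\mu\nu}(f^\d_{5\mu}f^\d_{6\nu})=0$. The left side is
the image of a non-zero invariant tensor in $V^{\tp6}$. There are five
independent invariant tensors, so the singlets in $H_6$ span at most four
dimensions. The group $S_6$ has no irreducible representation of dimension
two, three or four, so all transpositions act in the same way on this
space. Since $(12)$ fixes $\Psi^{123}\Psi^{456}$, all of $S_6$ fixes it.
In particular $\Psi^{456}\Psi^{123}=\Psi^{123}\Psi^{456}$, and (F) follows.

The physical operators must therefore be selected as a subalgebra, and not
obtained as a quotient by such a rule. In the language of
\cite{joyce,ijl,ijl2} this means passing to a monoidal subcategory, and (A)
holds in that setting too. Consider the finite-dimensional representations
of $G\times{\mathbb Z}_2$. Let the commutativity map $\sigma_{a,b}$ be
$s(a,b)$ times the flip, extended naturally to direct sums, and let the
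rebracketing map $\phi$ be any natural isomorphism. Take a full
subcategory, closed under sums, tensor products, subrepresentations and
conjugates, on which the pentagon and hexagon identities hold. By Mac
Lane's coherence theorem \cite{mac}, two recouplings there between the same
bracketings agree if they induce the same permutation. Thus exchanging the
middle factors of $(a\tp b)\tp(a\tp b)$ conjugates $\sigma_{a\tp b,a\tp b}$
into $\sigma_{a,a}\tp\sigma_{b,b}$. Write $a\tp b=\bigoplus_je_j$ and take
traces, so that $\phi$ drops out:
$$\sum_j\e(e_j)\dim e_j=\e(a)\e(b)\dim a\,\dim b.$$
Since $\sum_j\dim e_j=\dim a\,\dim b$, every $\e(e_j)$ equals $\e(a)\e(b)$.
This is (\ref{mult}), which for graded phases is contained in eq.~(29) of
\cite{joyce}. The rest of the proof of (A) is unchanged.

\smallskip
\noindent (G) {\em If some even neutral type is fermionic then, for every
$\phi$, every such symmetric monoidal subcategory consists of singlets.}
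\smallskip

These results are kinematic. As in \cite{joyce,ijl}, the statistic and the
associativity of physical operators are postulates, and nothing is claimed
about spatial confinement or the dynamics of quantum chromodynamics. Given
the postulates, the product (\ref{su3}) leaves exactly the usual hadronic
theory. The operators of $F^G$ create from the Fock vacuum all singlet
states of finitely many particles, with their usual inner products, and no
others. Any even singlet Hamiltonian $H$ lies in the nucleus, so
$[H,\,\cdot\,]$ is a derivation of the whole of $F_c$. Finally, for the
baryon creation operators $\Psi$ and the meson creation operators
$\Phi^{ij}=\sum_\mu f^\d_{i\mu}\circ\f^\d_{j\mu}$ we have
\begin{eqnarray*}
\Psi^{ijk}\circ\Psi^{lmn}&=&-\Psi^{lmn}\circ\Psi^{ijk},\\
\Psi^{ijk}\circ\Phi^{lm}&=&\Phi^{lm}\circ\Psi^{ijk},\\
\Phi^{ij}\circ\Phi^{kl}&=&\Phi^{kl}\circ\Phi^{ij},
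\end{eqnarray*}
and likewise for antibaryons. For distinct labels none of these products
vanishes, so states with any number of fermionic baryons and bosonic mesons
are retained.

\end{document}
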